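# A Short Proof of the Classification of Bidirected Reachability in Valence Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Reachability in an infinite-state system often becomes much easier when every transition can be undone. Ganardi, Majumdar, and Zetzsche (LICS 2022) classified this effect for valence systems whose storage is built from counters and nested stacks. Depending on the storage, bidirected reachability is $\mathsf L$-complete, equivalent to solving linear Diophantine equations, $\mathsf P$-complete, in $\mathsf{EXP}$, or $\mathsf{EXPSPACE}$-complete. Their upper bounds pass through bidirected grammars and coset circuits.

We give a short proof of the full classification that needs neither. A recursion on the storage computes how often, counted with sign, runs can use each transition. Stacks are handled by adding fewer $\varepsilon$-transitions than there are states, followed by a graph search. Counters over $\mathbb N$ are removed by a pigeonhole argument.

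## 1 Introduction

Whether one configuration of an infinite-state system can reach another is a basic question in verification, and usually an expensive one. It is Ackermann-hard for vector addition systems with states (VASS) [5, 13], and still $\mathsf{NP}$-complete if the counters may become negative [9]. The picture changes for *bidirected* systems, in which each transition comes with its opposite. Reachability is then $\mathsf{EXPSPACE}$-complete for VASS [15] and takes almost linear time for pushdown systems [3].

**Valence systems.** These models are all valence systems, that is, finite automata with a storage specified by a graph. The graph class $\mathsf{SC}^\pm$, studied in [23], describes the storages obtained from $\mathbb N$-counters by repeatedly building stacks and adding $\mathbb Z$-counters. Ganardi, Majumdar, and Zetzsche [8] classified bidirected reachability for its subclasses, and their theorem has since been applied to pushdown VASS [7] and to regular separability [16]. The bulk of their proof concerns stacks. It translates systems into multi-level grammars with five symmetry conditions, describes the derivable vectors by cosets using Kirchhoff graphs, and compiles circuits over these cosets into linear equations. We know of no other proof.

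**Contribution.** We prove the whole classification (Theorem 3.1) by working directly with runs. We use no lemma of [8] and no prior upper bound for VASS or commutative semigroups. The algorithmic tools behind our upper bounds are the Hermite normal form, a bound on small solutions of integer programs, and the theorems of Reingold and Savitch.

**Key techniques.** The *flow* of a run records, for each transition, the number of forward uses minus the number of backward uses. The flows of the valid runs between two states form a coset, and we compute these cosets by recursion on the graph. A $\mathbb Z$-counter merely intersects a coset with a hyperplane.

For stacks, we start from the saturation by $\varepsilon$-transitions that Lohrey and Steinberg [14] use for free products of groups, in the tradition of Benois [2] and Stallings [22]. The natural extension to counters keeps adding transitions with new counter values (compare the vector-labeled automata of [6]). In [7, 14], saturations of this kind terminate by an ascending chain condition. Our main observation is that no such chain has to be followed. It suffices to add one $\varepsilon$-transition whenever two states are first found to be connected, and then *an explicit formula gives all remaining flows* (Lemma 7.2). This lemma replaces the grammars and circuits. A saturation also occurs in [8], where placeholder transitions get formal counters at the bottom level. Here every transition gets one, at every level.

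For $\mathbb N$-counters, we follow [8] in separating the bounded counters from the simultaneously unbounded ones. There, the separation comes from the structure theory of commutative semigroups [11, 15]. We prove it directly with Rackoff's thresholds [18], used as in Leroux's extractors [12]. The lower bounds are those of [8], with a shorter encoding for $\mathsf P$-hardness.

## 2 Bidirected Valence Systems

### Algebraic preliminaries

The *norm* of a list of vectors is the largest absolute value of an entry. A *description* of a coset $C\subseteq\mathbb Z^m$ is a list $(c;g_1,\dots,g_r)$, written in binary, with $C=c+\langle g_1,\dots,g_r\rangle$.

Every subgroup of $\mathbb Z^m$ has a unique basis in *Hermite normal form* (HNF). This is a row echelon basis with positive pivots, in which the entries above each pivot are reduced modulo that pivot. It can be computed from any generating set in polynomial time [10], [21, Ch. 5].

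If the subgroup has a generating set of norm at most $M$, then its HNF has norm at most $(mM)^{2m}$, regardless of the number of generators. Indeed, let $r$ be the rank, so that the $r\times r$ minors of the generating set are bounded by $D=r!M^r$. The product of the pivots divides a non-zero such minor, so the pivot columns have norm at most $D$. By Cramer's rule, every other column is a combination of the pivot columns with coefficients bounded by $D$. Hence the norm is at most $rD^2\le(mM)^{2m}$.

**Lemma 2.1.** *Let $k,m\le N$ with $N\ge2$. Given $A\in\{-1,0,1\}^{k\times m}$ and a description of $C\subseteq\mathbb Z^m$ of norm at most $M$, one can decide in polynomial time whether $C\cap\ker A$ is empty. If it is not, one can compute a description of it with at most $m$ generators and norm $(NM)^{O(N)}$.*

*Proof.* Let $\Lambda$ be generated by $(Ac,1,c)$ and the vectors $(Ag_i,0,g_i)$. Then $f\in C\cap\ker A$ iff $(0,1,f)\in\Lambda$. Since the HNF of $\Lambda$ is in echelon form, such an $f$ exists iff the HNF has a row $(0,1,c')$. In that case, $c'$ and the vectors $g'$ from its rows $(0,0,g')$ form the description. ∎

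### Graph monoids

A *graph* $\Gamma=(V,I)$ is finite and undirected and may have self-loops. A vertex is *looped* or *unlooped* accordingly. It is *universal* if it is adjacent to all other vertices, and a *clique* is a graph in which every vertex is universal.

Let $X_\Gamma=V\cup\bar V$, and extend the bar to words by $\bar{\bar v}=v$ and $\overline{ww'}=\bar w'\bar w$. Let $\equiv$ be the congruence on $X_\Gamma^*$ generated by $v\bar v\equiv\varepsilon$ for $v\in V$, and by $xy\equiv yx$ for $x\in\{u,\bar u\}$, $y\in\{v,\bar v\}$ with $\{u,v\}\in I$. Put $\mathbb M\Gamma=X_\Gamma^*/{\equiv}$.

A word $w$ is *neutral* if $w\equiv\varepsilon$. The bar preserves the defining relations, so $\bar w$ is neutral whenever $w$ is. The *effect* of $w$ on a vertex $v$ is $|w|_v-|w|_{\bar v}$. We use three standard characterizations of neutrality.

* **(N)** If $\Gamma$ is a clique of unlooped vertices, then $\mathbb M\Gamma$ is a power of the bicyclic monoid. A word is neutral iff, on each vertex, its effect is zero and all its prefixes have non-negative effect.
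* **(Z)** If $L$ is a set of looped universal vertices, then $\mathbb M\Gamma\cong\mathbb M(\Gamma-L)\times\mathbb Z^L$. A word is neutral iff its effect on $L$ is zero and erasing the letters of $L\cup\bar L$ leaves a neutral word.
* **(F)** If $\Gamma$ has connected components $\Gamma_1,\dots,\Gamma_k$, then $\mathbb M\Gamma$ is the free product of the $\mathbb M\Gamma_i$. Call a maximal non-empty factor over one alphabet $X_{\Gamma_i}$ a *block*. By the normal form for free products, every non-empty neutral word has a block that is neutral over its component.

### Valence systems and reachability

A *valence system* over $\Gamma$ has finitely many states and finitely many transitions $p\xrightarrow{w}q$ with $w\in X_\Gamma^*$. It is *bidirected* if each such transition is accompanied by its *reverse* $q\xrightarrow{\bar w}p$. A run is *neutral* if the word it reads is neutral. For a class $\mathcal G$ of graphs, $\mathsf{BIREACH}(\mathcal G)$ is the following problem.

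> **Given** A graph $\Gamma\in\mathcal G$, a bidirected valence system over $\Gamma$, and states $s,t$.
>
> **Question** Does some neutral run lead from $s$ to $t$?

### Transitive forests

*Transitive forests* arise from the empty graph by taking disjoint unions and adding universal vertices. The class $\mathsf{SC}^\pm$ consists of the transitive forests in which any two distinct neighbors of an unlooped vertex are adjacent. It is closed under induced subgraphs.

The *height* $h(\Gamma)$ is $0$ for the empty graph and does not change when a universal vertex is deleted. For a disconnected graph, it is one more than the largest height of a component. In particular, cliques have height $0$.

Suppose $\Gamma\in\mathsf{SC}^\pm$ is not a clique, and let $L$ be its possibly empty set of universal vertices. Each of them has two non-adjacent neighbors and is therefore looped. Moreover, $\Gamma-L$ is a non-empty transitive forest without a universal vertex. We obtain:

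* **(D)** All vertices in $L$ are looped, $\Gamma-L$ is disconnected, and its components have height less than $h(\Gamma)$.

## 3 Main Results

Let $\mathsf{ILD}$ be the class of problems that reduce in logspace to solvability of a linear system $Ax=b$ over $\mathbb Z$. Hardness refers to logspace many-one reductions, except for $\mathsf L$, where we use $\mathsf{AC}^0$ reductions. A class of graphs is *UC-bounded*, *LC-bounded*, or *height-bounded* if there is a uniform bound on the sizes of its unlooped cliques, the sizes of its looped cliques, or its heights, respectively.

**Theorem 3.1 (Classification Theorem [8]).** *For every non-empty class $\mathcal G\subseteq\mathsf{SC}^\pm$ closed under induced subgraphs, the following hold for $\mathsf{BIREACH}(\mathcal G)$.*

1. *If all members of $\mathcal G$ are cliques and their sizes are bounded, the problem is $\mathsf L$-complete.*
2. *If all members are cliques and $\mathcal G$ is UC-bounded but not LC-bounded, it is $\mathsf{ILD}$-complete.*
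3. *If some member is not a clique and $\mathcal G$ is UC-bounded and height-bounded, it is $\mathsf P$-complete.*
4. *If $\mathcal G$ is UC-bounded but not height-bounded, it belongs to $\mathsf{EXP}$.*
5. *In the remaining case, where $\mathcal G$ is not UC-bounded, it is $\mathsf{EXPSPACE}$-complete.*

Section 5 proves the lower bounds, and Section 6 the upper bounds in (1) and (2). The other three upper bounds come from a single algorithm, presented in Section 7.

**Theorem 3.2.** *Consider instances of size $N$ over graphs in $\mathsf{SC}^\pm$ that have height at most $h$ and no unlooped clique with more than $d$ vertices. They can be decided in time $N^{O(h+(d+2)!)}$, and also in space $(N^{h+1}(d+2)!)^{O(1)}$.*

We may always take $h,d\le N$. The time bound is therefore exponential for fixed $d$, and polynomial for fixed $d$ and $h$. The space bound is exponential in all cases. This gives the upper bounds in (4), (3), and (5).

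## 4 BIREACH and Flows

We want every transition to read at most one letter. Subdividing transitions allows a run to turn back halfway, so we first check that this is harmless.

**Lemma 4.1.** *Let $\Gamma\in\mathsf{SC}^\pm$ and $x\in X_\Gamma$. If $\alpha x\bar x\beta$ is neutral, then so is $\alpha\beta$.*

*Proof.* We use induction on $|V|$. If $\Gamma$ has a looped universal vertex, (Z) reduces the claim to a smaller graph. If $\Gamma$ is an unlooped clique, it follows from (N).

Otherwise $\Gamma$ is disconnected by (D), and we use a second induction on $|\alpha\beta|$. By (F), some block of $\alpha x\bar x\beta$ is neutral. If it contains the displayed factor $x\bar x$, then it stays neutral without that factor by the first induction, so $\alpha\beta\equiv\alpha x\bar x\beta$. If not, it lies within $\alpha$ or $\beta$. We delete it from both words and apply the second induction. ∎

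From now on, a *literal system* $\mathcal A$ is a finite multigraph with a set $Q$ of states and a set $E$ of oriented edges, labeled in $X_\Gamma\cup\{\varepsilon\}$. Runs may cross an edge labeled $x$ forwards, reading $x$, or backwards, reading $\bar x$. We write $\bar\rho$ for the reverse of a run $\rho$, and call a run from $p$ to $p$ a *cycle at $p$*. We require that every state $r$ carries a designated $\varepsilon$-loop $\ell_r$, its *marker*.

A bidirected valence system is made literal in logspace: replace each transition by a path spelling its label, using one $\varepsilon$-edge for the empty label, and add markers. This preserves the answer. Indeed, by Lemma 4.1, a shortest neutral run between two original states uses no marker and never crosses an edge back immediately. It thus traverses the new paths completely.

The *flow* $\mathrm{fl}(\rho)\in\mathbb Z^E$ counts for each edge its forward crossings minus its backward crossings. The effect of $\rho$ on a set $S\subseteq V$ equals $A_S\,\mathrm{fl}(\rho)$ for a matrix $A_S$ with entries in $\{-1,0,1\}$. Our goal is to compute the sets
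$$F_{\mathcal A}(p,q)=\{\mathrm{fl}(\rho)\mid \rho\text{ is a neutral run of }\mathcal A\text{ from }p\text{ to }q\}.$$

**Lemma 4.2.** *The set $F_{\mathcal A}(p,p)$ is a subgroup, and $F_{\mathcal A}(p,q)$ is empty or a coset of it. If some neutral cycle at $p$ visits $r$, then $F_{\mathcal A}(r,r)\subseteq F_{\mathcal A}(p,p)$.*

*Proof.* The first sentence holds because neutral runs can be concatenated and reversed. For the second, let $\rho$ be a neutral cycle at $p$ visiting $r$, and let $\gamma$ be a neutral cycle at $r$. Inserting $\gamma$ into $\rho$ gives a neutral cycle at $p$. Hence $F_{\mathcal A}(p,p)$ contains both $\mathrm{fl}(\rho)+\mathrm{fl}(\gamma)$ and $\mathrm{fl}(\rho)$, and so their difference. ∎

Without storage, flows have a classical description. Let $G$ be a connected multigraph with oriented edges and at most $K$ nodes. Fix nodes $a,a'$ and a spanning tree, and let $c$ be the flow of the tree path from $a$ to $a'$. For a non-tree edge $e$, let $g_e$ be the flow of the closed walk that follows the tree from $a$ to $e$, crosses $e$ forwards, and returns through the tree. All these walks are shorter than $2K$.

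**Lemma 4.3.** *For an integer vector $x$ indexed by the edges of $G$, the following are equivalent.*

1. *$x$ is the flow of a walk from $a$ to $a'$.*
2. *At every node, $x$ has the same net inflow as $c$.*
3. *$x\in c+\langle g_e\mid e\text{ a non-tree edge}\rangle$.*

*Proof.* Clearly (1) implies (2), and concatenating walks shows that (3) implies (1). Assume (2). Then $x-c-\sum_e x(e)g_e$ is supported on the tree and has net inflow zero everywhere. Removing leaves one at a time shows that it vanishes. ∎

## 5 Lower Bounds

We list the transitions of each system without their reverses. For words $w_1,\dots,w_k,w$, the *flower system* has states $s,t$, loops $s\xrightarrow{w_i}s$, and a transition $s\xrightarrow{\bar w}t$. If $\mathbb M\Gamma$ is a group, the runs from $s$ to $t$ read exactly the elements of $\langle w_1,\dots,w_k\rangle w^{-1}$. So one of them is neutral iff $w\in\langle w_1,\dots,w_k\rangle$.

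**$\mathsf L$-hardness.** Connectivity in undirected graphs is $\mathsf L$-hard [4]. It is the special case in which every label is $\varepsilon$.

**$\mathsf{ILD}$-hardness.** Suppose $\mathcal G$ is not LC-bounded, so that it contains looped cliques of every size. Given $Ax=b$, we first make the numbers small. Rewrite the system as $Ax-bz=0$, $z=1$. For each unknown $y$, add unknowns with $y_0=y$ and $y_{i+1}=2y_i$, and expand the coefficients in binary. All entries now lie in $[-2,2]$.

Solvability says that the right-hand side lies in the subgroup of $\mathbb Z^m$ generated by the columns, where $m$ is the number of equations. This is expressed by a flower system over the looped clique with $m$ vertices.

**$\mathsf P$-hardness.** Let $u,v$ be distinct non-adjacent vertices of some graph in $\mathcal G$, and let $\Gamma\in\mathcal G$ be the subgraph they induce. Deciding $w\in\langle w_1,\dots,w_k\rangle$ for given words in a free group is $\mathsf P$-hard [1]. Take the corresponding flower system, subdivided so that each transition reads one letter or $\varepsilon$. Number the generators and their inverses $1,2,\dots$, and put $c_x=u^iv^i$ if $x$ has number $i$. Replace each transition $p\xrightarrow{x}q$ by two transitions, labeled $c_x$ and $\overline{c_{\bar x}}$. The result is a bidirected system over $\Gamma$.

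A word that is trivial in the free group vanishes by repeated deletion of factors $x\bar x$. Encoding each deleted pair by $c_x$ and $\overline{c_x}$ gives a neutral word over $\Gamma$.

Conversely, a neutral word over $\Gamma$ is trivial in the free group on $u,v$. In that group, the $c_x$ freely generate a subgroup: in a reduced product of the $c_x^{\pm1}$, the two powers meeting at a junction either have different bases or merge into a non-zero power. Hence $c_x\mapsto x$ defines a morphism on this subgroup. It maps both encodings of $x$ to $x$, so a neutral run of the new system comes from a run of the old one with trivial label.

**$\mathsf{EXPSPACE}$-hardness.** Suppose $\mathcal G$ is not UC-bounded. Given generators $\Sigma$, relations $x=y$ between words, and words $w,w'$, it is $\mathsf{EXPSPACE}$-hard to decide whether $w=w'$ in the presented commutative semigroup [15]. Over the unlooped clique on $\Sigma$, take transitions $s\xrightarrow{w}q$ and $q\xrightarrow{\bar w'}t$, and a loop $q\xrightarrow{\bar xy}q$ for each relation.

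By (N), the storage holds a multiset over $\Sigma$, and the loops apply relations to it in either direction. An excursion from $q$ to $s$ or $t$ and back leaves it unchanged. So there is a neutral run from $s$ to $t$ iff $w=w'$ in the semigroup.

## 6 Upper Bounds I: L and ILD

In this section, $\Gamma$ is a clique whose unlooped vertices form a set $U$ of *counters*, with $|U|\le d$. Fix a literal system $\mathcal A$ with $n$ states, and let $N\ge|V|+|Q|+|E|$. Put
$$b_j=(2n)^{(j+1)!},\qquad b=b_d,\qquad K=b_{d+1}.$$
Then $b_{j+1}=b_j^{\,j+2}\ge b_j+nb_j^{\,j}$ and $n(b+1)^d\le K$.

### $\mathbb N$-counters

For $S\subseteq U$, let $\mathcal C_S$ be the configuration graph that tracks only the counters in $S$. Its nodes are $Q\times\mathbb N^S$. An edge of $\mathcal A$ from $p$ to $q$ with effect $\delta$ on $S$ yields an edge from $(p,z)$ to $(q,z+\delta)$ whenever both are nodes. Walks may cross these edges in either direction. Each walk projects to a run, and we say that the run *lifts* to the walk. By (N) and (Z), a run from $s$ to $t$ is neutral iff it has effect zero and lifts to a walk from $(s,0)$ to $(t,0)$ in $\mathcal C_U$.

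Let $\mathcal C_S(p)$ be the connected component of $(p,0)$ in $\mathcal C_S$. Let $B_p$ be the set of counters that are bounded on $\mathcal C_U(p)$.

**Lemma 6.1.** *For every state $p$:*

1. *$\mathcal C_U(p)$ contains a node $(p,y)$ such that $y$ is positive exactly outside $B_p$.*
2. *$B_p$ is the largest $S\subseteq U$ for which all counter values in $\mathcal C_S(p)$ are below $b$.*

*Proof.* Choose $B\subseteq U$ of least size $j$ such that some node $a$ of $\mathcal C_U(p)$ has value at least $b_{j+1}$ in every counter outside $B$. The set $U$ qualifies, so $B$ exists. Let $a'\in\mathcal C_B(p)$ be the projection of $a$. Call a walk from $a'$ in $\mathcal C_B$ *short* if its length is at most $nb_j^{\,j}$. A short walk can be performed from $a$ in $\mathcal C_U$, and the counters outside $B$ then stay at least $b_j$.

By minimality of $j$, no short walk brings a counter of $B$ to a value $\ge b_j$. The box $Q\times[0,b_j-1]^B$ has only $nb_j^{\,j}$ nodes, so a shortest walk from $a'$ to a node outside the box would be short. Hence all of $\mathcal C_B(p)$ lies in the box.

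In particular, a short walk leads from $a'$ to $(p,0)$. Performed from $a$, it ends in a node $(p,y)$ with $y$ positive exactly outside $B$. Repeating a run from $(p,0)$ to $(p,y)$ shows that the counters outside $B$ are unbounded, so $B_p\subseteq B$.

Finally, $\mathcal C_U(p)$ projects into each $\mathcal C_S(p)$. If all values in $\mathcal C_S(p)$ are below $b$, then $S\subseteq B_p$. This applies to $S=B$, so $B=B_p$ and both claims follow. ∎

To test the condition in (2), we ask whether $(p,0)$ is connected, within $Q\times[0,b]^S$, to a node with a counter value $b$. Undirected connectivity is in $\mathsf L$ [19], so $B_p$ can be computed in space $O(\log(NK))$.

### Adding $\mathbb Z$-counters

The unbounded counters can now be treated like the looped vertices.

**Lemma 6.2.** *If $B_s\ne B_t$, then $F_{\mathcal A}(s,t)=\emptyset$. If $B_s=B_t=B$, then $F_{\mathcal A}(s,t)$ consists of the flows of those runs that lift to a walk from $(s,0)$ to $(t,0)$ in $\mathcal C_B$ and have effect zero on $V\setminus B$.*

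*Proof.* A neutral run from $s$ to $t$ has the stated form. It also shows that $\mathcal C_U(s)=\mathcal C_U(t)$, hence $B_s=B_t$.

Conversely, let $B_s=B_t=B$ and let $\rho$ be a run of the stated form, of length $\lambda$. In $\mathcal C_U$, it leads from $(s,z)$ to $(t,z)$ whenever $z$ is at least $\lambda$ outside $B$. Repeating the runs from Lemma 6.1(1) gives runs $\pi_s$ from $(s,0)$ to $(s,y)$ and $\pi_t$ from $(t,0)$ to $(t,y')$, where $y$ and $y'$ are at least $\lambda$ outside $B$. Then
$$(s,0)\xrightarrow{\pi_s}(s,y)\xrightarrow{\rho}(t,y)\xrightarrow{\pi_t}(t,y+y')\xrightarrow{\bar\rho}(s,y+y')\xrightarrow{\bar\pi_s}(s,y')\xrightarrow{\rho}(t,y')\xrightarrow{\bar\pi_t}(t,0)$$
is a walk in $\mathcal C_U$. Its underlying run has flow $\mathrm{fl}(\rho)$. It therefore has effect zero and is neutral. ∎

In the next two proofs, we first check that $B_s=B_t=:B$ and that $(t,0)$ belongs to $G:=\mathcal C_B(s)$. If either check fails, then $F_{\mathcal A}(s,t)$ is empty. By Lemma 6.1(2), $G$ has at most $K$ nodes.

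**Proposition 6.3.** *Let $\mathcal G$ be a class of cliques. Then $\mathsf{BIREACH}(\mathcal G)$ is in $\mathsf{ILD}$ if $\mathcal G$ is UC-bounded, and in $\mathsf L$ if the cliques have bounded size.*

*Proof.* For fixed $d$, the number $K$ is polynomial and $G$ is computable in logspace. We need a walk in $G$ from $(s,0)$ to $(t,0)$ with effect zero on $V\setminus B$. By Lemma 4.3(2), this is a linear system with one integer unknown per edge of $G$. Its equations prescribe the net inflow at each node and the effect on each vertex of $V\setminus B$.

Now let $|V|$ be bounded. By Lemma 4.3(3), the walk exists iff a system of at most $|V|$ equations is solvable, with polynomially many unknowns and coefficients bounded by $2K$. If a system of $k$ equations in $r$ unknowns with entries bounded by $M$ is solvable over $\mathbb N$, it has a solution bounded by $r(kM)^{2k+1}$ [17]. Writing each unknown as a difference, we see that the walk, if it exists, can be chosen of length at most $P(N)$ for a fixed polynomial $P$.

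It remains to test connectivity in the undirected graph that extends the nodes of $G$ by the effect so far, a vector in $[-P(N),P(N)]^{V\setminus B}$. This takes logarithmic space [19]. ∎

**Proposition 6.4.** *Over a clique, one can decide whether $F_{\mathcal A}(s,t)$ is empty and otherwise compute a description with at most $N$ generators and norm $(NK)^{O(N^2)}$. This is possible in time $(NK)^{O(1)}$, and also in space $(N\log K)^{O(1)}$.*

*Proof.* Let $C\subseteq\mathbb Z^E$ be the set of flows of runs that lift to walks from $(s,0)$ to $(t,0)$ in $G$. By Lemma 4.3(3), $C$ is a coset with a description of norm at most $2K$, computable from a spanning tree in time $(NK)^{O(1)}$. By Lemma 6.2, $F_{\mathcal A}(s,t)=C\cap\ker A_{V\setminus B}$, so Lemma 2.1 applies.

For the space bound, we do not store $G$. The subgroup underlying $C$ is generated by the flows in $\mathbb Z^E$ of the closed walks at $(s,0)$ shorter than $2K$. Whether a given vector is such a flow can be tested in space $(N\log K)^{O(1)}$, by guessing the walk and applying Savitch's theorem [20]. We enumerate $[-2K,2K]^E$ and add the successful vectors one at a time, keeping only the HNF of the subgroup generated so far. Its norm never exceeds $(2NK)^{2N}$. An element of $C$ is found by the same enumeration, using walks to $(t,0)$. Now apply Lemma 2.1. ∎

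## 7 Upper Bounds II: P, EXP, EXPSPACE

### Key ideas and outline

By (D), a graph that is not a clique consists of $\mathbb Z$-counters on top of a disjoint union. The $\mathbb Z$-counters impose linear conditions on flows. For the disjoint union, we add $\varepsilon$-edges until the system is saturated, and then read off its flows from those of its parts.

### Saturated systems

Let $\mathcal B$ be a literal system over a graph with components $\Gamma_1,\dots,\Gamma_k$. Let $\mathcal B_i$ be the system over $\Gamma_i$ that keeps all states and all edges labeled in $X_{\Gamma_i}\cup\{\varepsilon\}$. We regard its flows as flows of $\mathcal B$. An *$\varepsilon$-run* is a run that uses only $\varepsilon$-edges.

We call $\mathcal B$ *saturated* if any two states joined by a neutral run of some $\mathcal B_i$ are also joined by an $\varepsilon$-run. Saturation is achieved by adding *shortcuts*, as in the following lemma.

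**Lemma 7.1.** *Let $f\in F_{\mathcal B}(p',q')$, and obtain $\mathcal B'$ from $\mathcal B$ by adding an $\varepsilon$-edge $e$ from $p'$ to $q'$. Let $\tau$ be the linear map that fixes the old edges and sends $e$ to $f$. Then $\tau(F_{\mathcal B'}(p,q))=F_{\mathcal B}(p,q)$ for all $p,q$.*

*Proof.* Every run of $\mathcal B$ is a run of $\mathcal B'$. Conversely, fix a neutral run from $p'$ to $q'$ with flow $f$. In a neutral run of $\mathcal B'$, replace each crossing of $e$ by this run or its reverse. This preserves neutrality and applies $\tau$ to the flow. ∎

Write $p\leadsto r$ if, for some $i$, a neutral cycle of $\mathcal B_i$ at $p$ visits $r$. The marker $\ell_r$ can be inserted into any such cycle, and a run that uses $\ell_r$ visits $r$. So $p\leadsto r$ holds iff some generator of some $F_{\mathcal B_i}(p,p)$ has a non-zero entry at $\ell_r$. Let $\leadsto^*$ be the reflexive transitive closure, and put
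$$H(p)=\sum_{r:\ p\leadsto^* r}\ \sum_{i=1}^k F_{\mathcal B_i}(r,r).$$

**Lemma 7.2.** *Let $\mathcal B$ be saturated. If $\pi$ is an $\varepsilon$-run from $p$ to $q$, then $F_{\mathcal B}(p,q)=\mathrm{fl}(\pi)+H(p)$. If there is no such run, then $F_{\mathcal B}(p,q)=\emptyset$.*

*Proof.* Applying Lemma 4.2 along $\leadsto^*$ gives $H(p)\subseteq F_{\mathcal B}(p,p)$. For the converse, we show that every neutral run $\rho$ from $p$ to $q$ satisfies:

* (a) $p\leadsto^* r$ for all states $r$ on $\rho$;
* (b) $\mathrm{fl}(\rho)\in\mathrm{fl}(\pi_0)+H(p)$ for some $\varepsilon$-run $\pi_0$ from $p$ to $q$.

We use induction on the length of the word read by $\rho$. If this word is empty, the cycle $\rho\bar\rho$ of $\mathcal B_1$ proves (a), and $\pi_0=\rho$ proves (b).

Otherwise, (F) gives $\rho=\rho_1\rho'\rho_2$, where $\rho'$ is a neutral run of some $\mathcal B_i$, say from $p'$ to $q'$, that reads a non-empty word. By saturation, there is an $\varepsilon$-run $\pi'$ from $p'$ to $q'$. The run $\rho_1\pi'\rho_2$ is neutral and reads a shorter word, so it satisfies (a) and (b). In particular, $p\leadsto^*p'$.

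Now $\rho'\bar\pi'$ is a neutral cycle of $\mathcal B_i$ at $p'$. Hence $p'\leadsto r$ for all $r$ on $\rho'$, which proves (a) for $\rho$. Also,
$$\mathrm{fl}(\rho)-\mathrm{fl}(\rho_1\pi'\rho_2)=\mathrm{fl}(\rho'\bar\pi')\in F_{\mathcal B_i}(p',p')\subseteq H(p),$$
which proves (b).

By (b), $F_{\mathcal B}(p,q)$ is empty if there is no $\varepsilon$-run from $p$ to $q$. For $q=p$, the flow of $\pi_0$ lies in $F_{\mathcal B_1}(p,p)\subseteq H(p)$, so (b) yields $F_{\mathcal B}(p,p)=H(p)$. The formula for general $q$ follows from Lemma 4.2. ∎

**Example 7.3.** Let $a,b$ be unlooped and non-adjacent, so that they form a stack. Take edges $p\xrightarrow{a}q$ and $q\xrightarrow{b}r$. This system is saturated, and $p\leadsto q\leadsto r$. Thus $H(p)$ contains every $\varepsilon$-loop at $r$, although no single $\mathcal B_i$ connects $p$ to $r$. A witness is the cycle that reads $ab$, takes the loop, and reads $\bar b\bar a$.

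### The algorithm

The procedure $\mathrm{Flows}(\Gamma,\mathcal A)$ returns, for all states $p,q$, a description of $F_{\mathcal A}(p,q)$ or the information that this set is empty.

1. If $\Gamma$ is a clique, use Proposition 6.4 and return.
2. Let $L$ be the set of universal vertices and $\Gamma_1,\dots,\Gamma_k$ the components of $\Gamma-L$. Obtain $\mathcal B$ from $\mathcal A$ by changing all labels in $L\cup\bar L$ to $\varepsilon$. Let $\sigma$ be the identity map on $\mathbb Z^E$.
3. Call $\mathrm{Flows}(\Gamma_i,\mathcal B_i)$ for every $i$. Suppose some $F_{\mathcal B_i}(p,q)$ is non-empty although no $\varepsilon$-run joins $p$ and $q$, and let $f$ be the first vector of its description. Then add a shortcut $e$ from $p$ to $q$, extend $\sigma$ linearly by $\sigma(e)=\sigma(f)$, and repeat this step.
4. Now $\mathcal B$ is saturated. Compute all $F_{\mathcal B}(p,q)$ by Lemma 7.2, choosing simple paths for $\pi$.
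5. Return the sets $\sigma(F_{\mathcal B}(p,q))\cap\ker A_L$, computed by Lemma 2.1. Here $A_L$ refers to the labels of $\mathcal A$.

*Proof of Theorem 3.2.* Make the input literal. We may assume that $N\ge|V|+|Q|+|E|$ and $N\ge2$. Put $K=(2|Q|)^{(d+2)!}$ as in Section 6.

*Correctness.* By (D), the recursive calls concern graphs of smaller height, so we may assume that they are correct. By Lemma 7.1, the set $\sigma(F_{\mathcal B}(p,q))$ does not change during Step 3. It is therefore the set of flows of runs of $\mathcal A$ from $p$ to $q$ that become neutral when the letters of $L\cup\bar L$ are erased. By (D) and (Z), intersecting it with $\ker A_L$ gives $F_{\mathcal A}(p,q)$. The instance is positive iff $F_{\mathcal A}(s,t)\ne\emptyset$.

*Number of calls.* Each shortcut joins two classes of states connected by $\varepsilon$-runs, and recursive calls inherit all $\varepsilon$-edges. So every system in the recursion has fewer than $|Q|$ shortcuts, and hence at most $N$ edges. Step 3 is executed at most $|Q|$ times per call, so each call directly makes at most $N^2$ further calls. The recursion has depth at most $h$, which gives $N^{O(h+1)}$ calls in total.

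*Size of the numbers.* Let $M_j\ge1$ bound the norms of the descriptions returned for graphs of height at most $j$. By Proposition 6.4, we can take $M_0=(NK)^{O(N^2)}$.

Consider a call of height $j\ge1$ and put $M=M_{j-1}$. Each shortcut multiplies the largest entry of $\sigma$ by at most $NM$, so these entries stay at most $(NM)^N$. Step 4 only collects generators returned by the recursive calls. Its descriptions thus have at most $N^3$ generators and norm at most $M$, and their images under $\sigma$ have norm at most $(NM)^{N+1}$. By Lemma 2.1, we can take
$$M_j=(NM_{j-1})^{O(N^2)}.$$
The bit length thus grows by a factor $N^{O(1)}$ per level, and all numbers have $N^{O(h+1)}\log K$ bits.

*Time and space.* It follows that all work outside Step 1 takes time $(N^{h+1}\log K)^{O(1)}$. By Proposition 6.4, each execution of Step 1 can be done in time $(NK)^{O(1)}$, or in space $(N\log K)^{O(1)}$. The first choice gives total time $(N^{h+1}K)^{O(1)}$, and the second gives total space $(N^{h+1}\log K)^{O(1)}$. Since $K\le(2N)^{(d+2)!}$, these are the claimed bounds. ∎

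Together with Section 5 and Proposition 6.3, this proves Theorem 3.1.

## References

[1] J. Avenhaus and K. Madlener. The Nielsen reduction and P-complete problems in free groups. *Theoret. Comput. Sci.* 32, 1984.

[2] M. Benois. Parties rationnelles du groupe libre. *C. R. Acad. Sci. Paris Sér. A* 269, 1969.

[3] K. Chatterjee, B. Choudhary, and A. Pavlogiannis. Optimal Dyck reachability for data-dependence and alias analysis. *POPL* 2018.

[4] S. A. Cook and P. McKenzie. Problems complete for deterministic logarithmic space. *J. Algorithms* 8, 1987.

[5] W. Czerwiński and Ł. Orlikowski. Reachability in vector addition systems is Ackermann-complete. *FOCS* 2021.

[6] J. Delgado and E. Ventura. Stallings automata for free-times-abelian groups: intersections and index. *Publ. Mat.* 66, 2022.

[7] M. Ganardi, R. Majumdar, A. Pavlogiannis, L. Schütze, and G. Zetzsche. Reachability in bidirected pushdown VASS. *ICALP* 2022. arXiv:2204.11799.

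[8] M. Ganardi, R. Majumdar, and G. Zetzsche. The complexity of bidirected reachability in valence systems. *LICS* 2022. arXiv:2110.03654.

[9] C. Haase and S. Halfon. Integer vector addition systems with states. *RP* 2014.

[10] R. Kannan and A. Bachem. Polynomial algorithms for computing the Smith and Hermite normal forms of an integer matrix. *SIAM J. Comput.* 8, 1979.

[11] U. Koppenhagen and E. W. Mayr. The complexity of the coverability, the containment, and the equivalence problems for commutative semigroups. *FCT* 1997.

[12] J. Leroux. Vector addition system reversible reachability problem. *Log. Methods Comput. Sci.* 9(1), 2013.

[13] J. Leroux. The reachability problem for Petri nets is not primitive recursive. *FOCS* 2021.

[14] M. Lohrey and B. Steinberg. An automata theoretic approach to the generalized word problem in graphs of groups. *Proc. Amer. Math. Soc.* 138, 2010. arXiv:0905.4395.

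[15] E. W. Mayr and A. R. Meyer. The complexity of the word problems for commutative semigroups and polynomial ideals. *Adv. Math.* 46, 1982.

[16] Ł. Orlikowski and G. Zetzsche. Regular separability for bidirected VASS. arXiv:2611.03313, 2026.

[17] C. H. Papadimitriou. On the complexity of integer programming. *J. ACM* 28, 1981.

[18] C. Rackoff. The covering and boundedness problems for vector addition systems. *Theoret. Comput. Sci.* 6, 1978.

[19] O. Reingold. Undirected connectivity in log-space. *J. ACM* 55, 2008.

[20] W. J. Savitch. Relationships between nondeterministic and deterministic tape complexities. *J. Comput. System Sci.* 4, 1970.

[21] A. Schrijver. *Theory of Linear and Integer Programming.* Wiley, 1986.

[22] J. R. Stallings. Topology of finite graphs. *Invent. Math.* 71, 1983.

[23] G. Zetzsche. The emptiness problem for valence automata over graph monoids. *Inform. and Comput.* 277, 2021.
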